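\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\rr{\mathbb{R}}\def\cc{\mathbb{C}}\def\ee{\mathbb{E}}\def\pp{\mathbb{P}}
\def\i{\mathrm{i}}\def\e{\mathrm{e}}\def\d{\,\mathrm{d}}\def\eps{\varepsilon}
\def\1{\mathbf{1}}\def\msc{m_{\mathrm{sc}}}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}\def\tr{\operatorname{tr}}
\def\remark{\noindent{\bf Remark. }}

\title{\bf Fluctuations of the overlap in the 2-spin spherical SK model\\ at all temperatures and under the optimal tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting Gibbs distribution of the overlap of two replicas in the 2-spin spherical SK model, along arbitrary sequences of inverse temperatures $\beta$. In the whole low temperature range $\beta-1\gg N^{-1/3}$, the fluctuations are given by a chi-squared series whose weights come from the Airy$_1$ random point field. The limits hold for iid couplings $\xi$ of mean zero and variance one if and only if $s^4\pp(|\xi|>s)\to0$. We also prove that the limit of the Gibbs mean, constructed by Landon and Sosoe, is non-degenerate: it has a density, mean zero and infinite variance.
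\end{abstract}

\section{Introduction}

The 2-spin spherical Sherrington--Kirkpatrick (SSK) model \cite{KTJ} has the Hamiltonian
\[
H_N(\sigma)=-\tfrac12\,\sigma^TM\sigma,\qquad \sigma\in\rr^N,\quad |\sigma|=\sqrt N,
\]
where $M$ is a symmetric matrix with entries $M_{ij}=\xi_{ij}/\sqrt N$. We take the $(\xi_{ij})_{i\le j}$ to be independent. Those off the diagonal are copies of a variable $\xi$ with mean $0$ and variance $1$. Those on the diagonal have a common law with mean $0$ and finite variance, possibly zero. Neither law depends on $N$. This includes the Gaussian Orthogonal Ensemble (GOE), as well as the zero-diagonal Gaussian model of \cite{LS}.

The Gibbs measure at inverse temperature $\beta>0$ has density proportional to $\e^{-\beta H_N}$ on the sphere. We write $\langle\cdot\rangle$ for the average over independent samples $\sigma^{(1)},\sigma^{(2)}$ from it. Their \emph{overlap} is
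\[
R_{12}=\frac1N\,\sigma^{(1)}\cdot\sigma^{(2)}.
\]

A phase transition takes place at $\beta=1$. Baik and Lee \cite{BL} proved that the free energy has Gaussian fluctuations for $\beta<1$ and Tracy--Widom fluctuations for $\beta>1$. The crossover was described in \cite{L,JKOP}, and heavy-tailed couplings were considered in \cite{KL}.

For Gaussian couplings, the overlap has been studied in three regimes. At high temperature, Nguyen and Sosoe \cite{NS} proved a central limit theorem for $\beta\le1-N^{-1/3+\eps}$. For fixed $\beta>1$, $|R_{12}|$ concentrates at $q=1-1/\beta$ \cite{PT}. Landon and Sosoe \cite{LS} expanded $\langle R_{12}^2\rangle$ in this regime, and showed that $N^{1/3}(\langle R_{12}^2\rangle-q^2)$ converges to a multiple of a functional $\Xi$ of the Airy$_1$ random point field. They left open whether $\Xi$ is non-degenerate. Their results agree with the first two moments of a Gibbs distribution predicted by Baik, Le Doussal and Wu; see \cite[Section 2]{LS} and \cite{BCLW}. Models with an external field are treated in \cite{LS2,BCLW,CW}.

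At $\beta=1$, Du and Huang \cite{DH} recently obtained the limiting Gibbs distribution of $N^{1/3}R_{12}$, for both spherical and Ising spins. They also state its extension to $\beta=1+bN^{-1/3}$, and note that their spherical proof can be adapted to it. In the Ising model, Pei \cite{Pei} transferred the critical law to bounded symmetric couplings.

In this paper we prove the predicted low temperature distribution, in the optimal range $N^{1/3}(\beta-1)\to\infty$. It is one case of a theorem covering every sequence of temperatures. The only hypothesis on the couplings is the condition
\begin{equation}\label{tail}
\lim_{s\to\infty}s^4\,\pp(|\xi|>s)=0
\end{equation}
of Lee and Yin \cite{LY}, and we show that it is necessary. We also find the next term in the expansion of \cite{LS}, and settle the question about $\Xi$.

Edge universality does not by itself give these results. The overlap depends on $\sum_{j\ge2}(\lambda_1-\lambda_j)^{-1}$, where the $\lambda_j$ are the eigenvalues of $M$. This sum has size $N$ and must be known up to $o(N^{2/3})$. We control it by a local semicircle law at the edge which loses no factor of $N^\eps$ or $\log N$, and which holds under \eqref{tail} alone.

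\section{Main results}

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M$, and set
\[
\chi_j^N=N^{2/3}(2-\lambda_j),\qquad d_j^N=\chi_j^N-\chi_1^N,\qquad
\Xi_N=\sum_{j=2}^N\frac1{d_j^N}-N^{1/3},\qquad S_{k,N}=\sum_{j=2}^N\frac1{(d_j^N)^k}.
\]
Under \eqref{tail} the event $\lambda_1=\lambda_2$ has vanishing probability, and we disregard it. The Airy$_1$ random point field $\chi_1<\chi_2<\cdots$ is the limit of $(\chi_j^N)_j$ for the GOE. With $d_j=\chi_j-\chi_1$, $t_n=(3\pi n/2)^{2/3}$ and $c_n=\frac2\pi\sqrt{t_n}$, the variable of \cite{LS} is the almost sure limit
\[
\Xi=\lim_{n\to\infty}\Big(\sum_{j=2}^n\frac1{d_j}-c_n\Big).
\]

To describe the limits, let $g_j,g_j'$ be standard normal variables and $\epsilon$ a uniform sign, all independent of each other and of the disorder. We write $\ee_g$ and $\pp_g$ for averages over these variables only. Put
\begin{equation}\label{YU}
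Y=\Xi+\sum_{j\ge2}\frac{g_j^2-1}{d_j},\qquad Y'=\Xi+\sum_{j\ge2}\frac{g_j'^2-1}{d_j},\qquad U=\sum_{j\ge2}\frac{g_jg_j'}{d_j}.
\end{equation}
Let $\mu_\infty$ be the law of $-Y$ under $\pp_g$. For $b\in\rr$, let $w_b(y)=(b-y)^{-1/2}$ if $y<b$, and $w_b(y)=0$ otherwise. Define $\mu_b$ by
\begin{equation}\label{mub}
\int f\d\mu_b=\frac{\ee_g\big[f\big(\epsilon\sqrt{(b-Y)_+(b-Y')_+}+U\big)\,w_b(Y)w_b(Y')\big]}{(\ee_g w_b(Y))^2}.
\end{equation}
These are random probability measures, depending on $(\chi_j)$.

We say that the \emph{quenched law} of $X_N$ converges to $\mu$ if the Gibbs distribution of $X_N$ converges in law to $\mu$, as a random element of the Wasserstein space of order $p$, for every $p\ge1$. In particular, all Gibbs moments then converge jointly.

\begin{thm}\label{main}
Assume \eqref{tail}. Let $\beta=\beta_N>0$, $q=1-1/\beta$ and $b_N=N^{1/3}(\beta-1)$.
\begin{enumerate}
\item[(i)] If $b_N\to+\infty$, the quenched law of $\beta N^{1/3}(|R_{12}|-q)$ converges to $\mu_\infty$.
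\item[(ii)] If $b_N\to b\in\rr$, the quenched law of $N^{1/3}R_{12}$ converges to $\mu_b$.
\item[(iii)] If $b_N\to-\infty$, the quenched law of $\sqrt{N(1-\beta^2)}\,R_{12}$ converges to the standard normal law.
\end{enumerate}
\end{thm}

Every sequence $\beta_N$ has a subsequence in one of these cases, and $\beta_N$ may tend to $0$ or $\infty$. The range in (i) cannot be enlarged, since the variable there is at least $-b_N$ while the support of $\mu_\infty$ is unbounded below. Taking Gibbs means in (i) gives
\begin{equation}\label{means}
\beta N^{1/3}\big(\langle|R_{12}|\rangle-q\big)\Rightarrow-\Xi,\qquad
\frac{\beta N^{1/3}}{2q}\big(\langle R_{12}^2\rangle-q^2\big)\Rightarrow-\Xi .
\end{equation}
For fixed $\beta$ and Gaussian couplings, these are the limit theorems of \cite{LS}. (With our orientation of the $\chi_j$, the minus sign is the one given by Theorems 2.1 and 6.1 there.) For the GOE and $\beta=1$, part (ii) is due to \cite{DH}, with a different description of the limit.

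Without \eqref{tail}, even the law of large numbers for the overlap fails.

\begin{thm}\label{nec}
If \eqref{tail} does not hold, then for all fixed $\beta>0$ and $\delta>0$,
\[
\limsup_{N\to\infty}\pp\big(\langle R_{12}^2\rangle>1-\delta\big)>0.
\]
Hence, at each fixed $\beta$, the conclusion of Theorem \ref{main} is equivalent to \eqref{tail}.
\end{thm}

Our next result refines \eqref{means}. The notation $O_{\pp}(x_N)$ stands for $x_N$ times a tight sequence.

\begin{thm}\label{expansion}
Assume \eqref{tail} and $b_N\to+\infty$. Then
\[
\beta^2\langle R_{12}^2\rangle=\Big(\beta-1-\frac{\Xi_N}{N^{1/3}}\Big)^2-\frac{S_{2,N}}{N^{2/3}}-\frac{4S_{3,N}}{N(\beta-1)}+O_{\pp}\Big(\frac1{N^{4/3}(\beta-1)^2}\Big),
\]
and $(\Xi_N,S_{2,N},S_{3,N})\Rightarrow(\Xi,\sum_{j\ge2}d_j^{-2},\sum_{j\ge2}d_j^{-3})$.
\end{thm}

The first two terms form the expansion of \cite[Theorem 2.1]{LS}, where the remainder was bounded by $N^{-1+\eps}$. For fixed $\beta$, that remainder is thus of order exactly $N^{-1}$, and we obtain its limit law.

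\begin{thm}\label{xi}
The variable $\Xi$ has a positive density on $\rr$ and mean zero. There is a $\kappa\in(0,\infty)$ such that
\[
\lim_{t\to\infty}t^2\,\pp(\Xi>t)=\lim_{s\to0}s^{-2}\,\pp(\chi_2-\chi_1<s)=\kappa .
\]
\end{thm}

For fixed $\beta>1$, the fluctuations of $\langle R_{12}^2\rangle$ are therefore of order exactly $N^{-1/3}$. On the other hand $\ee\,\Xi^2=\infty$, so $N^{2/3}\operatorname{Var}\langle R_{12}^2\rangle\to\infty$ by Fatou's lemma. The theorem confirms, for the limit law, the heavy lower tail of the overlap anticipated in \cite[Section 2]{LS}.

\subsection{Outline of the paper}

Section \ref{sec:rmt} lists the random matrix input. Section \ref{sec:rep} gives an exact formula for the law of the overlap, which Section \ref{sec:asy} analyzes for deterministic spectra. In Section \ref{sec:lim} we show that the spectral quantities converge, and deduce Theorems \ref{main} and \ref{expansion}. Theorems \ref{xi} and \ref{nec} are proved in Sections \ref{sec:xi} and \ref{sec:nec}. The local law is proved in Appendix \ref{app}.

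\section{Random matrix results}\label{sec:rmt}

Let $m_N(z)=N^{-1}\tr(M-z)^{-1}$, and let $\msc$ be the Stieltjes transform of the semicircle law. Recall that $\msc^2+z\msc+1=0$, $|\msc|\le1$ and $\msc(2+\zeta)=-1+\sqrt\zeta+O(|\zeta|)$. For $z=2+\i\eta$ with $0<\eta\le1$, we have $\Im\msc\asymp|z+2\msc|\asymp\sqrt\eta$.

\begin{thm}[{\cite[Theorem 1.2 and Lemma 3.1]{LY}}; part (b) is based on \cite{EKYY}]\label{LY}\leavevmode
\begin{enumerate}
\item[(a)] Under \eqref{tail}, $(\chi_j^N)_{j\le k}\Rightarrow(\chi_j)_{j\le k}$ for every $k$.
\item[(b)] Let $W$ be symmetric with independent centered entries. Suppose that $\ee W_{ij}^2=1/N$ for $i\ne j$, $\ee W_{ii}^2\le C/N$, and $|W_{ij}|\le2N^{-1/20}$ for all $i,j$. Then, outside an event whose probability is smaller than any power of $N$, the entries of $(W-2-\i\eta)^{-1}$ have modulus at most $2$ for all $N^{-2/3}\le\eta\le1$.
\end{enumerate}
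\end{thm}

\begin{thm}[{\cite[Corollary 3.12 and Remark 3.13]{BvH}}]\label{BvH}
Let $X$ be a symmetric $N\times N$ matrix with independent centered entries. If $|X_{ij}|\le K$ and $\sum_j\ee X_{ij}^2\le L^2$ for all $i$, then $\pp(\|X\|\ge CL+t)\le N\e^{-t^2/(CK^2)}$ for $t\ge0$, with $C$ universal.
\end{thm}

The points $\chi_j$ are almost surely distinct, and $\chi_1$ has all moments \cite{RRV}. We also use the following facts on counting functions; see \cite[Section 6.1]{LS}.

\begin{thm}[\cite{FR,Sos,HKPV}]\label{count}
Let $n(T)=\#\{j:\chi_j\le T\}$ and let $n'(T)$ be an independent copy. Then $\lfloor(n(T)+n'(T))/2\rfloor$ has the law of the counting function of the Airy$_2$ field. For $T\ge0$, the latter is distributed as a sum of independent Bernoulli variables, with mean $\frac2{3\pi}T^{3/2}+O(1)$ and variance $O(\log(2+T))$.
\end{thm}

The remaining input is proved in Appendix \ref{app}. Related bounds were obtained in \cite{CMS,BMP,GNT} under stronger assumptions on the ensemble.

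\begin{prop}[Local law at the edge]\label{local}
Assume \eqref{tail}. There is a $C$ such that for every $\eps>0$ and every sequence $\eta=\eta_N\in[N^{-2/3},1]$,
\[
\limsup_{N\to\infty}\pp\big(|m_N(2+\i\eta)-\msc(2+\i\eta)|>\eps\sqrt\eta\big)\le\frac{C}{\eps^2}\limsup_{N\to\infty}\frac1{N^2\eta^3}.
\]
\end{prop}

\section{Representation for the overlap}\label{sec:rep}

Write $v_j=1/d_j$ and $v_j^N=1/d_j^N$ for $j\ge2$, with $v_j^N=0$ for $j>N$. Define $Y_N,Y_N',U_N$ and $\mu_b^N$ by \eqref{YU} and \eqref{mub}, with $(\Xi_N,v^N)$ in place of $(\Xi,v)$. Let $u_j$ be orthonormal eigenvectors of $M$, and set $y_j=\beta^{1/2}N^{-1/3}\,\sigma\cdot u_j$.

\begin{lem}\label{rep}
Suppose $\lambda_1>\lambda_2$. The Gibbs law of $(y_j)_j$ is the law of
\[
\Big(\epsilon\sqrt{b_N-Y_N},\ g_2\sqrt{v_2^N},\ \dots,\ g_N\sqrt{v_N^N}\Big)
\]
under the measure $w_{b_N}(Y_N)\d\pp_g/\ee_gw_{b_N}(Y_N)$. The Gibbs law of $\beta N^{1/3}R_{12}$ is $\mu_{b_N}^N$.
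\end{lem}

\begin{proof}
The vector $y$ lies on the sphere $\sum_jy_j^2=\beta N^{1/3}$, and $\beta H_N=\frac12\sum_{j\ge2}d_j^Ny_j^2$ up to an additive constant. Parametrize each hemisphere $\pm y_1>0$ by $(y_2,\dots,y_N)$. The surface measure is then proportional to $|y_1|^{-1}\d y_2\cdots\d y_N$. After the substitution $y_j=g_j(v_j^N)^{1/2}$, we have $y_1^2=\beta N^{1/3}-\sum_{j\ge2}v_j^Ng_j^2=b_N-Y_N$. This proves the first claim. The second follows from $\beta N^{1/3}R_{12}=\sum_jy_j^{(1)}y_j^{(2)}$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asy}

In this section the spectrum of $M$ is deterministic, and $\|\cdot\|_p$ is the norm of $L^p(\pp_g)$.

\subsection{Low and critical temperatures}

We assume here that
\begin{equation}\label{det}
\Xi_N\to\Xi,\qquad v^N\to v\ \text{ in }\ell^2,\qquad\text{where all } v_j>0\ \text{ and }\ \sum_jv_j=\infty.
\end{equation}
Constants may depend on this sequence, and $N$ is large. All $L^p$ norms of a Gaussian polynomial of degree two are comparable. Hence $(Y_N,Y_N',U_N)\to(Y,Y',U)$ in $L^p$ for every $p<\infty$.

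The pair $((v_2^N)^{1/2}g_2,(v_3^N)^{1/2}g_3)$ has density at most $1/(2\pi v_3^N)$. Its squared length, and therefore $Y_N$, has density at most $1/(2v_3^N)\le C$. The same holds for $Y$. It follows that
\begin{equation}\label{weight}
\sup_{b\in\rr}\|w_b(Y_N)\|_{7/4}\le C,\qquad \sup_{b\in\rr}\|w_b(Y)\|_{7/4}\le C.
\end{equation}
Moreover $\ee_gw_b(Y)>0$ for every $b$, so $\mu_b$ is well defined. To see this, choose $K$ with $\Xi-\sum_{j\le K}v_j<b-2$ and $\sum_{j>K}v_j^2\le1/4$. With positive probability $\sum_{j\le K}v_jg_j^2\le1$ and $\sum_{j>K}v_j(g_j^2-1)\le1$, and then $Y<b$.

Convergence in every Wasserstein distance is equivalent to convergence of the integrals of all continuous functions $f$ of polynomial growth. We use this form below.

\begin{prop}\label{window}
If \eqref{det} holds and $b_N\to b\in\rr$, then $\mu^N_{b_N}\to\mu_b$ in every Wasserstein distance.
\end{prop}

\begin{proof}
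Since $\pp_g(Y=b)=0$, we have $w_{b_N}(Y_N)\to w_b(Y)$ in probability, and so in $L^{3/2}$ by \eqref{weight}. By independence, the product of the two weights in \eqref{mub} also converges in $L^{3/2}$. The factor involving $f$ converges in $L^3$. Finally, the denominator has a positive limit.
\end{proof}

\begin{prop}\label{low}
If \eqref{det} holds and $b_N\to\infty$, then the Gibbs law of $\beta N^{1/3}(|R_{12}|-q)$ converges to $\mu_\infty$ in every Wasserstein distance. Furthermore,
\begin{equation}\label{detexp}
\beta^2N^{2/3}\langle R_{12}^2\rangle=(b_N-\Xi_N)^2-S_{2,N}-4S_{3,N}/b_N+O(b_N^{-2}).
\end{equation}
\end{prop}

\begin{proof}
Put $a=b_N-\Xi_N$ and $Z=Y_N-\Xi_N$. Normalize the weight as $w=\sqrt a\,w_{b_N}(Y_N)$, so that $w=(1-Z/a)^{-1/2}$ when $Z<a$. All moments of $Z$ are bounded, so $\pp_g(|Z|>a/2)=O(a^{-k})$ for every $k$. By \eqref{weight} and H\"older's inequality, $\|w\1_{\{|Z|>a/2\}}\|_{3/2}=O(a^{-k})$ for every $k$ as well. Taylor expansion on $\{|Z|\le a/2\}$ gives
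\begin{equation}\label{taylor}
\Big\|w-1-\frac Z{2a}-\frac{3Z^2}{8a^2}\Big\|_{3/2}=O(a^{-3}).
\end{equation}

Replacing $g'$ by $-g'$ preserves $Y_N'$ and changes the sign of $U_N$, so $\epsilon$ can be dropped once absolute values are taken. As $\beta N^{1/3}q=b_N$, Lemma \ref{rep} gives
\[
\big\langle f\big(\beta N^{1/3}(|R_{12}|-q)\big)\big\rangle=\frac{\ee_g[f(X_N)ww']}{(\ee_gw)^2},\qquad
X_N=\Big|\sqrt{(b_N-Y_N)(b_N-Y_N')}+U_N\Big|-b_N .
\]
Here $w'$ is the weight built from $g'$, and we set $X_N=0$ where $ww'=0$. A geometric mean of two numbers lies between them, so $|X_N|\le|Y_N|+|Y_N'|+|U_N|$. Expanding the square root, we find that in probability
\[
X_N\to U-\frac{Y+Y'}2=-\Xi-\sum_{j\ge2}v_j\Big(\frac{(g_j-g_j')^2}2-1\Big).
\]
The right side has law $\mu_\infty$. Since $ww'\to1$ in $L^{3/2}$ by \eqref{taylor}, the first claim follows.

For \eqref{detexp}, we have $\langle y_iy_j\rangle=0$ when $i\ne j$, so $\beta^2N^{2/3}\langle R_{12}^2\rangle=\sum_j\langle y_j^2\rangle^2$. The moments we need are
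\[
\ee_gZ=0,\qquad \ee_gZ^2=2S_{2,N},\qquad \ee_gZ^3=8S_{3,N},\qquad \ee_g[g_j^2Z]=2v_j^N.
\]
By \eqref{taylor} and Lemma \ref{rep}, $\ee_gw=1+O(a^{-2})$ and, uniformly in $j\ge2$,
\[
\langle y_1^2\rangle=a-\frac{\ee_g[Zw]}{\ee_gw}=a-\frac{S_{2,N}}a-\frac{3S_{3,N}}{a^2}+O(a^{-3}),\qquad
\langle y_j^2\rangle=v_j^N\Big(1+\frac{v_j^N}a+O(a^{-2})\Big).
\]
The sum of the squares is $a^2-S_{2,N}-4S_{3,N}/a+O(a^{-2})$. Finally, $1/a=1/b_N+O(b_N^{-2})$.
\end{proof}

\subsection{High temperature}

When $b_N\to-\infty$ no single coordinate dominates, and we use the description of the Gibbs measure as a conditioned Gaussian, as in \cite{DH}. Let $\gamma>\lambda_1$ be the solution of $m_N(\gamma)=-\beta$, and put
\begin{equation}\label{nu}
\nu_j=\frac1{\beta N(\gamma-\lambda_j)},\qquad \Sigma^2=\sum_j\nu_j^2=\frac{m_N'(\gamma)}{\beta^2N},\qquad\omega_j=\frac{\nu_j}\Sigma .
\end{equation}

\begin{lem}\label{high}
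If $\omega_1\to0$, then $\langle\e^{tR_{12}/\Sigma}\rangle\to\e^{t^2/2}$ for every $t\in\rr$.
\end{lem}

\begin{proof}
We have $\sum\nu_j=1$. In the eigenbasis, $\sigma/\sqrt N$ has the law of $(\sqrt{\nu_j}g_j)_{j\ge1}$ conditioned to have length one, that is, conditioned on $Q=\sum\omega_j(g_j^2-1)=0$. Define $Q'$ from $g'$ in the same way. With $\varphi(x)=\e^{-\i x}(1-2\i x)^{-1/2}$, Gaussian integration gives
\[
\Phi_t(s,s'):=\ee_g\,\e^{t\sum\omega_jg_jg_j'+\i sQ+\i s'Q'}
=\prod_j\varphi(s\omega_j)\varphi(s'\omega_j)\Big(1-\frac{t^2\omega_j^2}{(1-2\i s\omega_j)(1-2\i s'\omega_j)}\Big)^{-1/2}.
\]
Since $\sum\omega_j^2=1$ and $\omega_1=\max\omega_j\to0$, this converges pointwise to $\e^{t^2/2-s^2-s'^2}$.

For large $N$ we can split the indices into four groups, each with $\sum\omega_j^2\ge1/8$. Then $\prod_j|\varphi(s\omega_j)|=\prod_j(1+4s^2\omega_j^2)^{-1/4}\le(1+s^2/2)^{-1}$. Thus $|\Phi_t|\le\e^{t^2}(1+s^2/2)^{-1}(1+s'^2/2)^{-1}$. Fourier inversion at $(Q,Q')=(0,0)$ gives $\langle\e^{tR_{12}/\Sigma}\rangle=\iint\Phi_t\big/\iint\Phi_0$, and dominated convergence applies.
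\end{proof}

\section{Existence of the limit}\label{sec:lim}

\begin{thm}\label{joint}
Under \eqref{tail}, $(\chi_1^N,\Xi_N,v^N)\Rightarrow(\chi_1,\Xi,v)$ in $\rr^2\times\ell^2$.
\end{thm}

For Gaussian couplings, the convergence of $\Xi_N$ was proved in \cite[Section 6]{LS} by counting eigenvalues. We compare $\Xi_N$ with the Stieltjes transform instead.

\subsection{Preliminary estimates}

\begin{lem}\label{rigid}
For every $p<\infty$, $\sup_j\ee|\chi_j-t_j|^p<\infty$.
\end{lem}

\begin{proof}
By Jensen's inequality, the $L^p$ norm of $n(T)-\ee n(T)$ is at most that of $n(T)+n'(T)-2\ee n(T)$. Theorem \ref{count} and Rosenthal's inequality then give
\[
\ee\big|n(T)-\tfrac2{3\pi}T^{3/2}\big|^p\le C_p\log^p(2+T),\qquad T\ge0.
\]
Also $|\frac2{3\pi}T^{3/2}-j|\ge c|T-t_j|\max(T,t_j)^{1/2}\ge c'|T-t_j|\log(2+T)$. By Markov's inequality, $\pp(\chi_j>T)$ for $T>t_j$ and $\pp(\chi_j\le T)$ for $0\le T<t_j$ are both at most $C_p|T-t_j|^{-p}$. As $p$ is arbitrary, this bounds the moments of $(\chi_j)_+-t_j$. The negative part of $\chi_j$ is at most $|\chi_1|$.
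\end{proof}

Since $\sum t_j^{-2}<\infty$, the lemma shows that almost surely
\begin{equation}\label{as}
\sum_j\frac{|\chi_j-t_j|+|\chi_j-t_j|^2}{t_j^2}<\infty,\qquad\text{and hence}\quad\frac{\chi_j}{t_j}\to1.
\end{equation}
In particular $v\in\ell^2$ and $\sum v_j=\infty$.

\begin{lem}\label{airy}
Almost surely, $\displaystyle\lim_{y\to\infty}\limsup_{K\to\infty}\Big|\sum_{j\le K}\frac1{\chi_j+\i y}-c_K+\sqrt{\i y}\Big|=0$.
\end{lem}

\begin{proof}
Replacing $\chi_j$ by $t_j$ costs at most $\sum_j|\chi_j-t_j|/(|\chi_j+\i y||t_j+\i y|)$. This tends to $0$ as $y\to\infty$, by \eqref{as} and dominated convergence. Each interval $[t_{j-1},t_j]$ has mass one for the measure $\pi^{-1}\sqrt x\d x$. So $\sum_{j\le K}(t_j+\i y)^{-1}$ differs from $\pi^{-1}\int_0^{t_K}\sqrt x\,(x+\i y)^{-1}\d x$ by at most $\int_0^\infty|x+\i y|^{-2}\d x=\pi/(2y)$. To conclude, note that $c_K=\pi^{-1}\int_0^{t_K}x^{-1/2}\d x$ and
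\[
\frac1\pi\int_0^\infty\sqrt x\Big(\frac1{x+\i y}-\frac1x\Big)\d x=-\sqrt{\i y}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{joint}}

For $y\ge1$ let
\[
\mathcal E_N(y)=\sum_j\frac1{\chi_j^N+\i y}-N^{1/3}+\sqrt{\i y}=-N^{1/3}(m_N-\msc)(2+\i yN^{-2/3})+O(yN^{-1/3}).
\]
Proposition \ref{local}, with $\eps$ replaced by $\eps/(2\sqrt y)$, gives
\begin{equation}\label{E}
\limsup_{N\to\infty}\pp(|\mathcal E_N(y)|>\eps)\le C\eps^{-2}y^{-2}.
\end{equation}
If $|\mathcal E_N(y)|\le1/4$, taking imaginary parts shows that $\sum_j|\chi_j^N+\i y|^{-2}\le y^{-1/2}$. If also $\chi_K^N\ge y$, then $T_K^N:=\sum_{j>K}(\chi_j^N)^{-2}\le2y^{-1/2}$. Here $y$ is arbitrary, $\chi_K^N\Rightarrow\chi_K$, and $\chi_K\to\infty$ as $K\to\infty$. Therefore
\begin{equation}\label{T}
\lim_{K\to\infty}\limsup_{N\to\infty}\pp(T_K^N>\eps)=0\qquad\text{for every }\eps>0.
\end{equation}

Define a function of the first $K$ points by
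\[
F_{K,y}(\chi)=\sum_{j=2}^K\frac1{\chi_j-\chi_1}-\Re\Big(\sum_{j\le K}\frac1{\chi_j+\i y}+\sqrt{\i y}\Big).
\]
The event $\chi_K^N>2|\chi_1^N|$ has probability tending to one as $N\to\infty$ and then $K\to\infty$. On it, $d_j^N\ge\chi_j^N/2$ for $j>K$. Hence $\sum_{j>K}(v_j^N)^2\le4T_K^N$, and
\[
|\Xi_N-F_{K,y}(\chi^N)|\le|\mathcal E_N(y)|+\sum_{j>K}\Big|\frac1{d_j^N}-\frac1{\chi_j^N+\i y}\Big|\le|\mathcal E_N(y)|+2(|\chi_1^N|+y)T_K^N .
\]
By \eqref{E} and \eqref{T}, the distance from $(\chi_1^N,\Xi_N,v^N)$ to $(\chi_1^N,F_{K,y}(\chi^N),(v_j^N\1_{j\le K})_j)$ tends to $0$ in probability when $N\to\infty$, $K\to\infty$ and $y\to\infty$, in this order. For fixed $K$ and $y$, Theorem \ref{LY}(a) shows that the latter triple converges in law to $(\chi_1,F_{K,y}(\chi),(v_j\1_{j\le K})_j)$. By Lemma \ref{airy}, this tends almost surely to $(\chi_1,\Xi,v)$ as $K\to\infty$ and then $y\to\infty$. \qed

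\subsection{Proof of Theorems \ref{main} and \ref{expansion}}

By Lemma \ref{rep}, the Gibbs law of $R_{12}$ is a function of $\beta$, $N$ and $(\Xi_N,v^N)$. By Theorem \ref{joint} and Skorokhod's representation theorem, we may assume that \eqref{det} holds almost surely. Propositions \ref{window} and \ref{low} then give parts (i) and (ii) of Theorem \ref{main}, and Theorem \ref{expansion}.

For part (iii), Lemma \ref{high} reduces the claim to
\begin{equation}\label{goal}
\omega_1\to0,\qquad N(1-\beta^2)\Sigma^2\to1\qquad\text{in probability}.
\end{equation}
We may pass to subsequences. So we assume that $\beta\to\beta_0\in[0,1]$, and that the countably many limits in probability used below hold almost surely. By Theorem \ref{LY}(a), applied to $\pm M$, we have $\lambda_1\to2$ and $\lambda_N\to-2$.

If $\beta_0=0$, the inequalities $\gamma-\lambda_1\le1/\beta\le\gamma-\lambda_N$ give $N\nu_j\to1$ uniformly in $j$. This implies \eqref{goal}.

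If $0<\beta_0<1$, Wigner's theorem gives $m_N\to\msc$ locally uniformly on $\cc\setminus(-\infty,2]$. Hence $\gamma\to\beta_0+1/\beta_0>2$ and $m_N'(\gamma)\to\beta_0^2/(1-\beta_0^2)$. Now \eqref{goal} follows from \eqref{nu}.

If $\beta_0=1$, put $\ell=(1-\beta)^2$ and $f_N(\zeta)=\ell^{-1/2}(m_N(2+\ell\zeta)+1)$. Since $N\ell^{3/2}=|b_N|^3\to\infty$, Proposition \ref{local} gives $f_N(\i y)\to\sqrt{\i y}$ for every rational $y>0$. Also $(\lambda_1-2)/\ell=-\chi_1^N/b_N^2\to0$. On each compact subset of $\cc\setminus(-\infty,0]$ we therefore have, for large $N$,
\[
|f_N'(\zeta)|\le\frac{C\sqrt\ell}N\sum_j\frac1{|\lambda_j-2-\i\ell|^2}=C\Im f_N(\i)\le C'.
\]
By Vitali's theorem, $f_N(\zeta)\to\sqrt\zeta$ locally uniformly, together with the derivatives. The equation for $\gamma$ reads $f_N((\gamma-2)/\ell)=1$, and $f_N$ is increasing to the right of its poles. Thus $\gamma-\lambda_1\sim\gamma-2\sim\ell$ and $m_N'(\gamma)\sim1/(2(1-\beta))$. This gives the second limit in \eqref{goal}, and also
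\[
\omega_1^2=\frac1{N(\gamma-\lambda_1)^2m_N'(\gamma)}\sim\frac2{|b_N|^3}\to0.
\]
The proof is complete. \qed

\section{Distribution of $\Xi$}\label{sec:xi}

We prove Theorem \ref{xi} by resampling the first particle. Let $\mathcal G$ be the $\sigma$-algebra generated by $(\chi_j)_{j\ge2}$, and let $e_j=\chi_j-\chi_2$. For $u\ge0$ define the $\mathcal G$-measurable functions
\[
\psi(u)=\lim_{n\to\infty}\Big(\sum_{j=3}^n\frac1{u+e_j}-c_n\Big),\qquad h(u)=\exp\int_0^u\psi(x)\d x.
\]
By \eqref{as}, $\psi$ is smooth and $\psi'<0$. Also $\psi(u)\to-\infty$ as $u\to\infty$, because $\sum1/e_j=\infty$. Hence $I=\int_0^\infty uh(u)\d u$ is finite.

\begin{lem}\label{cond}
Given $\mathcal G$, the gap $d_2$ has density $p(u)=uh(u)/I$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $M$ be the GOE, whose eigenvalue density is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|\,\e^{-N\sum\lambda_j^2/4}$. Put $e_j^N=d_j^N-d_2^N$. Given $\lambda_2,\dots,\lambda_N$, the gap $d_2^N$ has density $p_N(u)\propto u\exp\int_0^u\psi_N$, where
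\[
\psi_N(u)=\sum_{j\ge3}\frac1{u+e_j^N}-N^{1/3}+\frac{\chi_2^N-u}{2N^{1/3}}
=\Xi_N-v_2^N+\sum_{j\ge3}\frac{d_2^N-u}{(u+e_j^N)d_j^N}+\frac{\chi_2^N-u}{2N^{1/3}}.
\]
Take a coupling in which the convergence of Theorem \ref{joint} is almost sure. Since $v_3<v_2$, the sequence $(1/e_j^N)_{j\ge3}$ also converges in $\ell^2$. So $\psi_N\to\psi$ locally uniformly on $[0,\infty)$. The $\psi_N$ are decreasing, so for large $N$ they are at most $-1$ on a common half-line. By dominated convergence, $p_N\to p$ in $L^1$. For bounded continuous $F$ and $f$, we may now pass to the limit in the identity
\[
\ee\big[F(\chi_2^N,\dots,\chi_k^N)f(d_2^N)\big]=\ee\Big[F(\chi_2^N,\dots,\chi_k^N)\int fp_N\Big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{xi}]
Since $d_j=d_2+e_j$, we have
\[
\Xi=\Psi(d_2),\qquad\text{where }\ \Psi(u)=\frac1u+\psi(u)=\frac{p'(u)}{p(u)}.
\]
The function $\Psi$ is a decreasing diffeomorphism from $(0,\infty)$ onto $\rr$. By Lemma \ref{cond}, $\Xi$ has a positive density given $\mathcal G$, and hence also unconditionally.

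As $u\to0$ we have $\Psi(u)=1/u+O(1)$ and $p(u)\sim u/I$. Therefore, almost surely,
\begin{equation}\label{condlim}
\lim_{t\to\infty}t^2\,\pp(\Xi>t\mid\mathcal G)=\lim_{s\to0}s^{-2}\,\pp(d_2<s\mid\mathcal G)=\frac1{2I}.
\end{equation}
We dominate both expressions in terms of $A=1+|\psi(1)|+\sum_{j\ge3}(1+e_j)^{-2}$. This variable has all moments. Indeed, $\delta_j=|e_j-t_j|$ is bounded in every $L^p$ by Lemma \ref{rigid}, and $1+t_j\le(1+e_j)(1+\delta_j)$. Comparing each $(1+e_j)^{-1}$ with $(1+t_j)^{-1}$ gives $A\le C+2\sum_j(1+\delta_j)^2t_j^{-2}$.

For $0<u\le1$, we have $u+e_j\ge u(1+e_j)$, and so
\[
0\le\psi(u)-\psi(1)=\sum_{j\ge3}\frac{1-u}{(u+e_j)(1+e_j)}\le\frac1u\sum_{j\ge3}\frac1{(1+e_j)^2}.
\]
Thus $\psi(u)\ge-A$ and $\Psi(u)\le A/u$ on $(0,1]$. The first bound gives $h(u)\le\e\,h(u')$ whenever $u\le\frac1{2A}\le u'\le\frac1A$. Comparing the integrals of $uh(u)$ over $[0,s]$ and $[\frac1{2A},\frac1A]$, we obtain
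\[
\pp(d_2<s\mid\mathcal G)\le\tfrac{4\e}3A^2s^2\le4A^2s^2\qquad\text{for }s\le\tfrac1{2A}.
\]
For larger $s$ the bound $4A^2s^2$ is trivial. The second bound shows that if $t\ge A$, then $\Xi>t$ forces $d_2<A/t$. Hence $t^2\,\pp(\Xi>t\mid\mathcal G)\le4A^4$ for all $t>0$.

Dominated convergence in \eqref{condlim} now gives both limits, with $\kappa=\ee[1/(2I)]\in(0,\infty)$. In particular $\ee\,\Xi_+<\infty$. The density $p$ is unimodal and vanishes at $0$ and $\infty$, so $\ee[\Xi_\pm\mid\mathcal G]=\int(p')_\pm=\max p$. Hence $\Xi$ is integrable and has mean zero.
\end{proof}

\section{Necessity of the tail condition}\label{sec:nec}

When \eqref{tail} fails, large entries create outlying eigenvalues \cite{LY}. To prove Theorem \ref{nec}, we choose dimensions in which the largest outlier is also well separated from the others.

Let $T(s)=s^4\,\pp(|\xi|>s)$, so that $\limsup T>0$. There are $s_k\to\infty$ and constants $c_0,C_0>0$ such that
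\[
T(s_k)\ge c_0,\qquad T(s)\le C_0T(s_k)\quad\text{for all }s\le s_k .
\]
This is clear if $T$ is bounded. Otherwise choose $s_k\le k$ with $T(s_k)\ge\frac12\sup_{(0,k]}T$; then $s_k\to\infty$ because $T(s)\le s^2$.

Fix a small $\theta>0$. Let $N=\lfloor(\theta/\pp(|\xi|>s_k))^{1/2}\rfloor$ and $A=s_k/\sqrt N$. Then $A^4\ge c_0/\theta$. The off-diagonal entries of $X=M/A$ satisfy
\[
N^2\,\pp(|X_{ij}|>1)\to\theta,\qquad N^2\,\pp(|X_{ij}|>u)\le C_0\theta u^{-4}\quad(0<u\le1).
\]
If $\theta$ is small and $k$ is large, then with probability at least $\theta/4$ one pair $i<j$ has $|X_{ij}|>1$ and all other pairs have $|X_{ij}|\le1/20$.

The following statements hold with probability $1-o(1)$. First, the pairs with $|X_{ij}|>N^{-1/20}$ are disjoint, since $N^3(N^{-9/5})^2\to0$. Second, the diagonal of $X$ is $o(1)$, since $\xi_{11}$ has finite variance. Third, the matrix formed by the remaining off-diagonal entries has norm at most $C/A+o(1)$. This follows from Theorem \ref{BvH}, because by Cauchy--Schwarz the truncated entries have mean $O(N^{-7/5})$.

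For small $\theta$ we conclude that, with probability at least $\theta/5$, $X$ is within $1/10$ in norm of a matrix with eigenvalues $x,-x,0,\dots,0$, where $x>1$. By Weyl's inequality,
\[
\Delta:=\lambda_1-\lambda_2\ge4A/5,\qquad\lambda_1-\lambda_N\le3\Delta.
\]
Let $\tau=1-(\sigma\cdot u_1)^2/N$. Then $N\Delta\tau/2\le H_N+N\lambda_1/2\le3N\Delta\tau/2$. For $0<\delta<1$, the set $\{\tau\le\delta/6\}$ has uniform probability at least $\e^{-C_\delta N}$. It follows that
\[
\langle\1_{\{\tau>\delta\}}\rangle\le\exp(C_\delta N-\beta N\Delta\delta/4).
\]
This tends to $0$ if $\theta$ is small enough in terms of $\beta$ and $\delta$. Then $\langle R_{12}^2\rangle\ge\langle1-\tau\rangle^2>1-3\delta$ for large $k$, which proves the first assertion of Theorem \ref{nec}. The second follows, since at fixed $\beta$ the conclusion of Theorem \ref{main} implies $\langle R_{12}^2\rangle\to\max(q,0)^2<1$ in probability. \qed

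\appendix
\section{Local law at the edge}\label{app}

We prove Proposition \ref{local}. The separation of the large entries follows \cite{LY}. For the truncated matrix we use the cumulant method of \cite{KKP}, which has been applied to local laws in, for example, \cite{LSch}. Throughout, $z=2+\i\eta$ and $r=1/(N\eta)$. Note that $r\le\sqrt\eta$.

\subsection{Truncation}

Let $L=N^{9/20}$, and call a pair $i\le j$ \emph{marked} if $|\xi_{ij}|>L$. For unmarked pairs put $\xi'_{ij}=\xi_{ij}$. For marked pairs let $\xi'_{ij}$ be a fresh sample of $\xi_{ij}$ conditioned on $|\xi_{ij}|\le L$. The $\xi'_{ij}$ are then independent, and independent of the marks. Let $\alpha^2=\operatorname{Var}\xi'_{12}$, and define symmetric matrices by
\[
W_{ij}=\frac{\xi_{ij}'-\ee\xi_{ij}'}{\alpha\sqrt N},\qquad V_{ij}=\frac{\xi_{ij}-\xi'_{ij}}{\alpha\sqrt N}.
\]
By \eqref{tail}, $\alpha=1+O(L^{-2})$, and the means of the $\xi'_{ij}$ are $O(L^{-1})$. Thus
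\begin{equation}\label{dec}
M=\alpha(W+V)+\alpha'\,\mathrm{Id}+(\text{a matrix of rank at most one}),\qquad|\alpha-1|+|\alpha'|\le CN^{-9/10}.
\end{equation}
The matrix $W$ satisfies the hypotheses of Theorem \ref{LY}(b), and its law is invariant under permutations of the indices. For $i\ne j$, \eqref{tail} also gives $\ee|W_{ij}|^3\le CN^{-3/2}$ and $\ee W_{ij}^4\le CN^{-2}\log N$.

Let $G=(W-z)^{-1}$ and $m=N^{-1}\tr G$, and let $\Omega$ be the event $\max_{a,b}|G_{ab}|\le2$. We use the Ward identity $\sum_a|G_{ai}|^2=\Im G_{ii}/\eta$ repeatedly. If $B$ is symmetric and supported on $J\times J$, and $\Pi$ is the restriction to the coordinates in $J$, then
\begin{equation}\label{wood}
(W+B-z)^{-1}=G-G\Pi^T\,\Gamma\,\Pi G,\qquad \Gamma=B_J(1+G_JB_J)^{-1},
\end{equation}
where $B_J=\Pi B\Pi^T$ and $G_J=\Pi G\Pi^T$.

\subsection{The truncated matrix}

\begin{lem}\label{loop}
We have $\ee|m-\msc|^2\le C(r^2+N^{-1/6}\eta)$. In particular, $\ee\Im m\le C\sqrt\eta$.
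\end{lem}

\begin{proof}
Put $\Lambda=|m-\msc|$, $D=\Lambda+\sqrt\eta$ and
\[
P=1+zm+m^2=(m-\msc)(m-1/\msc).
\]
Since $\Im m>0$ and $\Im(1/\msc)\le-c\sqrt\eta$, we have $|m-1/\msc|\ge c\sqrt\eta$. We also have $|m-1/\msc|\ge\Lambda-C\sqrt\eta$. Therefore
\begin{equation}\label{stab}
|P|\ge c\Lambda D,\qquad\Im m+|z+2m|\le CD .
\end{equation}
From $1+zm=N^{-1}\tr WG$ we obtain
\begin{equation}\label{start}
\ee|P|^2=\ee[m^2\bar P]+\frac1N\sum_{i,j}\ee[W_{ij}G_{ij}\bar P].
\end{equation}
Every quantity below is bounded deterministically by a fixed power of $N$. The event $\Omega^c$ thus contributes $O(N^{-10})$ to the expectations, and we omit this term.

\emph{Varying one entry.} Fix $i,j$. Let $G(t),m(t),P(t)$ correspond to the matrix in which $W_{ij}=W_{ji}$ is replaced by $t$, where $|t|\le2N^{-1/20}$. On $\Omega$, apply \eqref{wood} with $J=\{i,j\}$. It shows that $|G_{ab}(t)-G_{ab}|\le C|t-W_{ij}|$. It also shows that the columns $i,j$ of $G(t)$ are combinations, with bounded coefficients, of the same columns of $G$.

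Put $\rho_{ij}=r(\Im G_{ii}+\Im G_{jj})$. By the Ward identity, $N^{-1}|(G(t)^2)_{ab}|\le C\rho_{ij}$ for $a,b\in J$. Each term of $m'(t)$ and $m''(t)$ contains one such factor, so $|m'(t)|+|m''(t)|\le C\rho_{ij}$. With \eqref{stab}, this gives
\begin{equation}\label{K}
|P(t)-P|+|P'(t)|+|P''(t)|\le CK_{ij},\qquad K_{ij}:=D\rho_{ij}+\rho_{ij}^2 .
\end{equation}
On $\Omega$ we have $\rho_{ij}\le4r$. The average of $K_{ij}$, over all pairs or over the diagonal, is then at most $C(D^2r+Dr^2)$.

Let $f(t)=G_{ij}(t)\overline{P(t)}$. This random function is independent of $W_{ij}$.

\emph{Diagonal terms.} For $i=j$, we have $|\ee[W_{ii}f(W_{ii})]|\le\ee W_{ii}^2\;\ee\sup_t|f'(t)|$. By \eqref{K}, these terms contribute at most $CN^{-1}\ee[|P|+D^2r+Dr^2]$ to \eqref{start}.

\emph{Off-diagonal terms.} For $i\ne j$, Taylor's formula gives
\begin{equation}\label{cum}
\Big|\ee[W_{ij}f(W_{ij})]-\frac1N\ee f'(W_{ij})\Big|\le\ee\Big[\Big(|\omega|^3+\frac{|\omega|}N\Big)\sup_{|t|\le|\omega|}|f''(t)|\Big],
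\end{equation}
where $\omega$ may be taken to be a copy of $W_{ij}$ independent of $W$. The first derivative is
\[
f'(W_{ij})=-(G_{ii}G_{jj}+G_{ij}^2)\bar P-\frac2NG_{ij}\overline{(z+2m)(G^2)_{ij}} .
\]
The Ward identity gives $N^{-2}\sum|G_{ij}|^2\le CDr$ and $N^{-3}\sum|G_{ij}||(G^2)_{ij}|\le CDr^2$. The terms $N^{-1}\ee f'(W_{ij})$ therefore contribute to \eqref{start} the amount
\[
-\ee[m^2\bar P]+O\big(\ee[(N^{-1}+Dr)|P|+D^2r^2]\big).
\]

For the remainder in \eqref{cum}, the second derivative of $G_{ij}(t)$ is $6G_{ij}G_{ii}G_{jj}+2G_{ij}^3$, evaluated at $t$. Hence, on $\Omega$,
\[
\sup_{|t|\le|\omega|}|f''(t)|\le C\big(|G_{ij}|+|W_{ij}|+|\omega|\big)|P|+CK_{ij}.
\]
We integrate over $\omega$ and sum over $i,j$. We use $N^{-2}\sum|G_{ij}|\le C\sqrt{Dr}$ and $\ee|W_{ij}P|\le N^{-1/2}(\ee|P|^2)^{1/2}$. The remainders then contribute at most
\[
CN^{-1/2}\,\ee\big[\sqrt{Dr}\,|P|+D^2r+Dr^2\big]+CN^{-1}\log N\,(\ee|P|^2)^{1/2}.
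\]

\emph{Conclusion.} The terms $\ee[m^2\bar P]$ cancel in \eqref{start}. Absorbing the factors of $|P|$ by Young's inequality, we get
\[
\ee|P|^2\le C\,\ee\Big[D^2r^2+\frac{\log^2N}{N^2}+\frac{Dr}N+\frac{D^2r+Dr^2}{\sqrt N}\Big]\le C\big(r^2+N^{-1/2}r\big)\,\ee D^2 .
\]
The last step uses $D\ge N^{-1/3}$ and $D^2r\ge1/N$. Both $\Lambda^2$ and $D^2$ are increasing functions of $\Lambda$, so \eqref{stab} gives
\[
\ee|P|^2\ge c\,\ee[\Lambda^2D^2]\ge c\,\ee\Lambda^2\;\ee D^2 .
\]
Divide by $\ee D^2$, and note that $N^{-1/2}r\le N^{-1/6}\eta$ because $\eta\ge N^{-2/3}$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

Let $J$ be the set of indices that belong to a marked pair. An off-diagonal pair is marked with probability $O(N^{-9/5})$, and a diagonal one with probability $O(N^{-9/10})$. So $\ee|J|\le CN^{1/5}$, and with probability $1-o(1)$ the marked off-diagonal pairs are disjoint. In that case $\|V\|\le2\max|V_{ij}|$. This maximum tends to $0$ in probability, by \eqref{tail} and the finite variance of $\xi_{11}$.

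The set $J$ is independent of $W$. By permutation invariance, the Ward identity and Lemma \ref{loop},
\[
\ee|G_{12}|^2\le\frac{\ee\Im m}{(N-1)\eta}\le CN^{-2/3}.
\]
Hence $\sum_{a\ne b\in J}|G_{ab}|^2=O_{\pp}(N^{2/5-2/3})$, and $\|G_J\|\le3$ with probability $1-o(1)$. So when we take $B=V$ in \eqref{wood}, we have $\|\Gamma\|\le1$ with probability $1-o(1)$. On this event, the Stieltjes transform $\tilde m$ of $W+V$ satisfies
\[
|\tilde m(z)-m|\le\frac1{N\eta}\sum_{i\in J}\Im G_{ii}=O_{\pp}\big(N^{-4/5}\eta^{-1/2}\big)=O_{\pp}\big(N^{-2/15}\sqrt\eta\big).
\]

A perturbation of rank one changes a Stieltjes transform by at most $\pi r$. By \eqref{dec},
\[
m_N(z)=\alpha^{-1}\tilde m(z')+O(r),\qquad z'=(z-\alpha')/\alpha=z+O(N^{-9/10}).
\]
Since $|z'-z|=o(\eta)$, we have $|\tilde m(z')-\tilde m(z)|\le2|z'-z|\Im\tilde m(z)/\eta=o_{\pp}(\sqrt\eta)$. Also $(\alpha^{-1}-1)\tilde m(z')=O_{\pp}(N^{-9/10})$. Altogether,
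\[
|m_N(z)-\msc(z)|\le|m-\msc|+Cr+o_{\pp}(\sqrt\eta).
\]
The proposition follows from Lemma \ref{loop} and Chebyshev's inequality, as $r^2/\eta=1/(N^2\eta^3)$. \qed

\end{document}
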